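# Moving the faces: a short proof of the invariance principle for polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harsha, Klivans and Meka proved that an intersection of $k$ regular halfspaces has nearly the same measure under a product distribution as under the Gaussian, with error polylogarithmic in $k$. We give a short, self-contained proof. The variables are replaced by Gaussians one at a time, and each replacement is paid for by a small deterministic shift of each face. For the test function $1/(1+\sum_p e^{z_p})$, every step is then an inequality with no error term, proved by one-variable calculus. A short refinement gives the optimal error, of order $\sqrt\varepsilon\,\log^{5/4}k$.

## 1. Introduction

Let $k\ge2$ and $0<\varepsilon\le1$. Let $W$ be a $k\times n$ matrix whose rows $w_1,\dots,w_k$ are *$\varepsilon$-regular* unit vectors:
$$\sum_i w_{pi}^2=1,\qquad \sum_i w_{pi}^4\le\varepsilon^2\qquad(p=1,\dots,k).$$
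For $\theta\in\mathbb R^k$ put
$$M(x)=\max_p\,(\langle w_p,x\rangle-\theta_p).$$
The sets $\{M\le s\}$ are the *$\varepsilon$-regular $k$-polytopes*.

Throughout, $Y$ is a standard Gaussian vector in $\mathbb R^n$. The vector $X$ is independent of $Y$ and has independent coordinates with
$$\mathbb EX_i=0,\qquad \mathbb EX_i^2=1,\qquad \mathbb EX_i^3=0.$$
We want to bound
$$\Delta=\sup_{s}\,\bigl|\Pr[M(X)\le s]-\Pr[M(Y)\le s]\bigr|.$$
Logarithms are natural, and $c,C$ denote positive absolute constants.

**Theorem (Harsha–Klivans–Meka [1, Theorem 3.1]).** *Suppose that the $X_i$ have a common law $\mu$, and that $\|\langle u,X\rangle\|_q\le c_\mu\sqrt q\,\|\langle u,X\rangle\|_2$ for all $u$ and all $q\ge2$. Then, for $\varepsilon\le 1/2$,*
$$\Delta\le C\,c_\mu^2\,(\log k)^{8/5}\,\bigl(\varepsilon\log(1/\varepsilon)\bigr)^{1/5}.\tag{1}$$

A restriction such as $\varepsilon\le1/2$ is implicit in [1], since the right side of (1) vanishes at $\varepsilon=1$.

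### Previous proofs and bounds

The standard Lindeberg argument produces the error $\sum_i\max_p w_{pi}^4$, whereas regularity controls only $\max_p\sum_i w_{pi}^4$. The proof in [1] overcomes this by hashing the variables into random blocks and applying hypercontractivity to each block. It also imports Bentkus's smooth approximation of the $\ell_\infty$ norm [2] and Nazarov's bound on Gaussian surface area [3]. O'Donnell, Servedio and Tan [4] build on the same scheme.

A second approach comes from central limit theorems over rectangles, which treat general independent random vectors. Chernozhukov, Chetverikov and Kato [5] combine a soft maximum with Slepian–Stein interpolation and truncation. With Koike, they use an iterated randomized Lindeberg method to prove a bound [6, Theorem 2.1] that here reads
$$\Delta=O_\mu\bigl(\sqrt\varepsilon\,\log^{5/4}(kn)\bigr).$$

The most economical argument of this kind that I know is in their recent paper [7, Theorem 2(ii)]. It combines logistic smoothing, Slepian interpolation, an exchange of each summand with an independent copy, a trapezoidal Taylor identity, and Bennett's inequality for the large increments. By a more involved argument, [7, Theorem 1] gives for bounded variables a bound nearly linear in $\max|w_{pi}|$. That bound is better than those below when all entries of $W$ are much smaller than $\sqrt\varepsilon$.

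### What is new

The main contribution is the proof of the following theorem, which implies (1).

**Theorem 1.** *If $B\ge2$ and $\mathbb Ee^{|X_i|/B}\le2$ for all $i$, then*
$$\Delta\le 11\,B\sqrt\varepsilon\,\log(ek/\varepsilon)\sqrt{2\log 2k}.$$

The new idea is Lemma 1. When we replace the $i$-th variable, we also move face $p$ by an amount proportional to $w_{pi}^4$, and the gain from this move exceeds the Taylor error. Face $p$ therefore moves a total distance proportional to $\sum_i w_{pi}^4$, which is exactly what regularity controls.

Section 2 contains the entire proof, including the Gaussian anti-concentration estimate and the deduction of (1). It needs no blocks, random ordering, continuous interpolation, truncation or recursion. Its only tools are Taylor's theorem in one variable and Jensen's inequality.

Section 3 is not needed for (1). It shows that the same method gives the best possible bound in terms of $\varepsilon$ and $k$.

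**Theorem 2.**

(a) *If, in addition to the hypotheses of Theorem 1, $\mathbb Ee^{X_i^2/B^2}\le2$ for all $i$, then $\Delta\le170\,B\sqrt\varepsilon\,(\log 2k)^{5/4}$.*

(b) *For every $k\ge2$ and $0<\varepsilon\le1$, there are $n$ and an $\varepsilon$-regular $k$-polytope with $\Delta\ge c\min\{1,\sqrt\varepsilon\,(\log k)^{5/4}\}$ for $X$ uniform on $\{-1,1\}^n$.*

Under the hypotheses of [1], both upper bounds apply with $B=4c_\mu$. The exponents in Theorem 2 already occur in [6, 7], and [7] has lower bounds of the corresponding order for general random vectors. The point of Theorem 2 is a bound for regular polytopes with no dependence on $n$ and no truncation term, obtained by an elementary argument.

**Borrowed ideas.** Sums of exponentials were used in Lindeberg arguments by Chatterjee [8]. The stability estimate (5) is of the kind used in [5]. Lemma 2 is a form of Nazarov's inequality, and its proof uses a monotonicity observation from [9]. The last step of Theorem 2(a) is Esseen's smoothing argument. The example in Theorem 2(b) builds on the $\ell_1$-ball example of [1].

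## 2. The proof

For $z\in\mathbb R^k$ define
$$f(z)=\frac1{1+\sum_{p=1}^k e^{z_p}}.$$
This function is decreasing in each coordinate. We write $v^4=(v_1^4,\dots,v_k^4)$. Adding a scalar to a vector means adding it to every coordinate, and inequalities between vectors are coordinatewise.

**Lemma 1 (one replacement).** *Let $\xi,\eta$ be real random variables with the same first three moments, and suppose $\mathbb Ee^{10|\xi|}\le2$ and $\mathbb Ee^{10|\eta|}\le2$. Then, for all $z\in\mathbb R^k$ and $v\in[-1,1]^k$,*
$$\mathbb Ef(z+\xi v+v^4)\le\mathbb Ef(z+\eta v).$$

*Proof.* Define the following functions of $t\in\mathbb R$:
$$S(t)=1+\sum_pe^{z_p+tv_p},\qquad g=\frac1S,\qquad m_j=\frac{S^{(j)}}S,\qquad h=g\,m_4=\frac{S^{(4)}}{S^2}.$$
Thus $g(t)=f(z+tv)$. Consider the random variable that equals $v_p$ with probability $e^{z_p+tv_p}/S(t)$ and equals $0$ with the remaining probability. Its $j$-th moment is $m_j(t)$. Hence $0\le m_4\le1$, and $|m_j|\le m_4^{j/4}$ for $1\le j\le4$.

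Differentiating $1/S$ four times gives
$$|g^{(4)}|=g\,\bigl|24m_1^4-36m_1^2m_2+6m_2^2+8m_1m_3-m_4\bigr|\le75\,h.\tag{2}$$
The same function $h$ measures the gain from the shift. Since $e^{v_p^4}\ge1+v_p^4$,
$$1+\sum_p e^{z_p+tv_p+v_p^4}\ge S(t)\,(1+m_4(t)).\tag{3}$$
As $1/(1+m)\le1-m/2$ on $[0,1]$, it follows that
$$f(z+tv+v^4)\le g(t)-\tfrac12h(t).\tag{4}$$
Finally, between $0$ and $t$ each term of $S$ and of $S^{(4)}$ changes by a factor of at most $e^{|t|}$, so
$$e^{-3|t|}h(0)\le h(t)\le e^{3|t|}h(0).\tag{5}$$

Let $P$ be the cubic Taylor polynomial of $g$ at $0$. By (2), (5) and $(7t)^4/24\le e^{7|t|}$,
$$|g(t)-P(t)|\le75\,h(0)\,e^{3|t|}\,\frac{t^4}{24}\le\frac{75}{7^4}\,h(0)\,e^{10|t|}\le\frac{h(0)}{32}\,e^{10|t|}.$$
Since $\mathbb EP(\xi)=\mathbb EP(\eta)$, we get $\mathbb Eg(\xi)\le\mathbb Eg(\eta)+h(0)/8$. On the other hand, (5) and Jensen's inequality give $\mathbb Eh(\xi)\ge h(0)/\mathbb Ee^{3|\xi|}\ge h(0)/2$. So by (4),
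$$\mathbb Ef(z+\xi v+v^4)\le\mathbb Eg(\xi)-\frac{h(0)}4\le\mathbb Ef(z+\eta v)-\frac{h(0)}8.\tag{6}$$
Since $h(0)\ge0$, the lemma follows. ∎

**Lemma 2 (anti-concentration).** *$M(Y)$ has a density bounded by $D:=\sqrt{2\log2k}$.*

*Proof.* Let $A_p$ be the set of $y$ for which $p$ is the least index attaining the maximum in $M(y)$. Moving $y$ in the direction $w_p$ raises $\langle w_p,y\rangle$ at rate $1$, and every other $\langle w_{p'},y\rangle$ at rate at most $1$. Hence $A_p+tw_p\subseteq A_p$ for $t\ge0$.

Write $Y=G_pw_p+Y^\perp$, where $G_p=\langle w_p,Y\rangle$ is independent of $Y^\perp$. By the inclusion above, $q_p(a)=\Pr[aw_p+Y^\perp\in A_p]$ is nondecreasing in $a$. When $Y\in A_p$ we have $M(Y)=G_p-\theta_p$. So $M(Y)$ has density
$$s\mapsto\sum_p\varphi(s+\theta_p)\,q_p(s+\theta_p),$$
where $\varphi$ is the standard normal density. For every $a$,
$$\varphi(a)q_p(a)=q_p(a)\int_a^\infty t\varphi(t)\,dt\le\int_a^\infty|t|\,q_p(t)\varphi(t)\,dt\le\mathbb E\bigl[|G_p|\mathbf 1_{\{Y\in A_p\}}\bigr].$$
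The sets $A_p$ partition $\mathbb R^n$, so the density is at most $\mathbb E\max_p|G_p|$. This is at most $D$, because Jensen's inequality gives
$$e^{D\,\mathbb E\max_p|G_p|}\le\sum_p\mathbb E\bigl(e^{DG_p}+e^{-DG_p}\bigr)=2k\,e^{D^2/2}=e^{D^2}.\qquad∎$$

**Proof of Theorem 1.** Let $v_i\in\mathbb R^k$ be the $i$-th column of $W/\sqrt\varepsilon$. Regularity says that $\sum_iv_i^4\le1$, so in particular $v_i\in[-1,1]^k$. Put
$$\xi_i=\frac{X_i}{10B},\qquad\eta_i=\frac{Y_i}{10B},\qquad\lambda=10B\sqrt\varepsilon.$$
Lemma 1 applies to $\xi_i,\eta_i$. For the Gaussian this follows from $|t|\le\frac14+t^2$, which gives $\mathbb Ee^{|Y_i|/2}\le e^{1/4}\sqrt2<2$.

Start from $z+\sum_i(\xi_iv_i+v_i^4)$, and replace $\xi_iv_i+v_i^4$ by $\eta_iv_i$ for $i=1,\dots,n$ in turn. By Lemma 1, applied conditionally on the other variables, no step decreases the expectation of $f$. Since $\sum_i v_i^4\le1$ and $f$ is decreasing,
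$$\mathbb Ef(z+WX/\lambda+1)\le\mathbb Ef(z+WY/\lambda)\qquad\text{for all }z\in\mathbb R^k.\tag{7}$$

Let $\tau=\log(1/\sqrt\varepsilon)$. Directly from the definition of $f$,
$$\mathbf 1\{\max_p y_p\le-\tau-\log k\}-\sqrt\varepsilon\ \le\ f(y)\ \le\ \mathbf 1\{\max_p y_p\le\tau\}+\sqrt\varepsilon.$$
Taking $z=-(\theta+s)/\lambda-\tau-\log k-1$ in (7) therefore gives, for every $s$,
$$\Pr[M(X)\le s]\le\Pr\bigl[M(Y)\le s+\lambda\log(ek/\varepsilon)\bigr]+2\sqrt\varepsilon.$$
The hypotheses of Lemma 1 are symmetric in $\xi$ and $\eta$, so the same holds with $X$ and $Y$ exchanged. By Lemma 2,
$$\Delta\le D\lambda\log(ek/\varepsilon)+2\sqrt\varepsilon\le11\,B\sqrt\varepsilon\,\log(ek/\varepsilon)\,D.\qquad∎$$

**Deduction of (1).** Taking $u$ to be a coordinate vector in the hypothesis of [1] gives $\mathbb EX_i^{2j}\le(2jc_\mu^2)^j$ for $j\ge1$. In particular $c_\mu^2\ge1/2$, so $B:=4c_\mu\ge2$. Using $j!\ge(j/e)^j$,
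$$\mathbb Ee^{X_i^2/B^2}\le\sum_{j\ge0}(e/8)^j<1.52,\qquad \mathbb Ee^{|X_i|/B}\le1.52\,e^{1/4}<2.$$
Theorem 1 now yields
$$\Delta\le C\,c_\mu\,(\log k)^{3/2}\sqrt\varepsilon\,\log(e/\varepsilon).$$
This implies (1), with a better exponent for each of $c_\mu$, $\log k$ and $\varepsilon$. It also implies, for all $\varepsilon\le 1$, the bound $C(\log k)^{8/5}\varepsilon^{1/6}$ stated for the cube in the introduction of [1]. ∎

## 3. Supplement: the optimal bound

### The upper bound

For subgaussian variables, the restriction $v\in[-1,1]^k$ in Lemma 1 can be dropped.

**Lemma 3.** *Let $\xi,\eta$ be as in Lemma 1, and suppose also that $\mathbb Ee^{8\xi^2}\le2$ and $\mathbb Ee^{8\eta^2}\le2$. Then, for all $z,v\in\mathbb R^k$,*
$$\mathbb Ef(z+\xi v+v^4)\le\mathbb Ef(z+\eta v-v^4).$$

*Proof.* Let $u_p$ be the point of $[-1,1]$ nearest to $v_p$. Define $h$ as in Lemma 1 with $u$ in place of $v$, so that
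$$f(z)^2\sum_{p:\,|v_p|>1}e^{z_p}\le h(0).$$
Fix $t\in\mathbb R$, and let $(\alpha,\beta)$ be either $(tv+v^4,\ tu+u^4)$ or $(tu,\ tv-v^4)$. We claim that
$$f(z+\alpha)-f(z+\beta)\le h(0)\,e^{4t^2}\,\mathbf 1\{|t|>1\}.\tag{8}$$

If $|t|\le1$, then $|t(v_p-u_p)|\le v_p^4-u_p^4$. So $\beta\le\alpha$, and (8) holds.

If $|t|>1$, then $|tv_p|\le t^2+v_p^4$. So $\alpha_p\ge-t^2$ and $\beta_p\le2t^2$ for all $p$. Moreover, $\beta_p\le\alpha_p$ unless $|v_p|>1$. By convexity of $x\mapsto1/x$,
$$f(z+\alpha)-f(z+\beta)\le f(z+\alpha)^2\sum_pe^{z_p}(e^{\beta_p}-e^{\alpha_p})\le e^{2t^2}f(z)^2\sum_{p:\,|v_p|>1}e^{z_p+2t^2}.$$
This proves (8).

For $t=\xi$ or $t=\eta$, the right side of (8) has expectation at most $2e^{-4}h(0)\le h(0)/16$. Applying (8), then (6), then (8) again, we obtain
$$\begin{aligned}\mathbb Ef(z+\xi v+v^4)&\le\mathbb Ef(z+\xi u+u^4)+h(0)/16\\&\le\mathbb Ef(z+\eta u)-h(0)/16\\&\le\mathbb Ef(z+\eta v-v^4).\qquad∎\end{aligned}$$

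**Proof of Theorem 2(a).** Let $L=\log2k\ge1$. Keep $\xi_i,\eta_i$ as before; they satisfy the hypotheses of Lemma 3. Now let $v_i$ be the $i$-th column of $L^{1/4}W/\sqrt\varepsilon$, and put $\lambda=10B\sqrt\varepsilon\,L^{-1/4}$. Then $\sum_iv_i^4\le L$. The same replacements, using Lemma 3, give
$$\mathbb Ef(z+WX/\lambda+2L)\le\mathbb Ef(z+WY/\lambda)\qquad\text{for all }z.\tag{9}$$

Let $\Lambda$ be an independent random variable with $\Pr[\Lambda\ge t]=1/(1+e^t)$. For every $y\in\mathbb R^k$,
$$\Pr[\Lambda\ge L+\max_py_p]\le f(y)\le\Pr[\Lambda\ge\max_py_p].$$
Write $F_X,F_Y$ for the distribution functions of $M(X),M(Y)$. Taking $z=-(\theta+s)/\lambda$ in (9) gives
$$\mathbb EF_X(s-3L\lambda+\lambda\Lambda)\le\mathbb EF_Y(s+\lambda\Lambda),$$
and the same holds with $X$ and $Y$ exchanged. By Lemma 2, $F_Y$ is $D$-Lipschitz. So $d=F_X-F_Y$ satisfies
$$|\mathbb E\,d(s+\lambda\Lambda)|\le3L\lambda D\qquad\text{for all }s.$$

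It remains to remove $\Lambda$. The event $|\Lambda|\le\log7$ has probability $3/4$. On this event $s+2\lambda+\lambda\Lambda\in[s,s+4\lambda]$, so $d(s+2\lambda+\lambda\Lambda)\ge d(s)-4\lambda D$ because $F_X$ is nondecreasing. Off this event we use $d\ge-\Delta$. Hence
$$3L\lambda D\ge\tfrac34\bigl(d(s)-4\lambda D\bigr)-\tfrac14\Delta.$$
Using $s-2\lambda$ in place of $s+2\lambda$ gives the same inequality for $-d(s)$. Taking the supremum over $s$,
$$\Delta\le6(L+1)\lambda D\le12L\lambda D=120\sqrt2\,B\sqrt\varepsilon\,L^{5/4}.\qquad∎$$

### The lower bound

**Proof of Theorem 2(b).** Let $r=\lfloor(1+\log_2k)/2\rfloor\ge1$ and $N=2^{r-1}$. Then $N2^r\le k$ and $r\ge c\log k$. For $a>0$ and $x=(x^0,x^1,\dots,x^N)\in\mathbb R^r\times(\mathbb R^\ell)^N$, put
$$R(x)=\max_{1\le j\le N}\frac{x^j_1+\dots+x^j_\ell}{\sqrt\ell}+a\bigl(\|x^0\|_1-r\bigr).$$
Each set $\{R\le s\}$ is an intersection of $N2^r$ halfspaces, one for each index $j$ and each sign vector in $\{-1,1\}^r$. Their normals have length at least $1$, and the fourth powers of the entries of each normal sum to $ra^4+1/\ell$. After normalizing, and repeating halfspaces if necessary, these sets are $\varepsilon$-regular $k$-polytopes whenever $ra^4+1/\ell\le\varepsilon^2$.

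Let $T$ be the maximum of $N$ independent standard Gaussians. Since $\|X^0\|_1=r$, the central limit theorem shows that $R(X)\to T$ in law as $\ell\to\infty$. For every $\ell$, the variable $R(Y)$ has the law of $T-aZ$, where $Z=\sum_{i\le r}(1-|Y_i^0|)$ is independent of $T$. We have
$$\mathbb EZ=\bigl(1-\sqrt{2/\pi}\bigr)r\ge r/5,\qquad\mathbb EZ^2\le r^2.$$

We use the classical fact that $\sqrt{2\log N}\,(T-u_N)$ converges in law as $N\to\infty$, for suitable constants $u_N$ [10, Theorem 1.5.3]. Thus the variables $\sqrt r\,(T-u_N)$, $r\ge1$, form a tight family. Consequently $\psi(t)=\arctan(\sqrt r\,(t-u_N))$ satisfies $\mathbb E\psi'(T)\ge c_0\sqrt r$ for an absolute constant $c_0\in(0,1]$. Also $|\psi''|\le r$.

Choose
$$b=\frac{c_0}5\min\{1,\sqrt\varepsilon\,r^{5/4}\},\qquad a=b\,r^{-3/2}.$$
Then $ra^4=b^4/r^5<\varepsilon^2$, and Taylor's theorem gives
$$\mathbb E\psi(T)-\mathbb E\psi(T-aZ)\ge\frac{c_0b}5-\frac{b^2}2\ge\frac{c_0b}{10}.$$
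So for large $\ell$ the polytopes are $\varepsilon$-regular, and
$$\int\psi'(s)\bigl(\Pr[R(Y)\le s]-\Pr[R(X)\le s]\bigr)\,ds=\mathbb E\psi(R(X))-\mathbb E\psi(R(Y))\ge\frac{c_0b}{20}.$$
Since $\psi'\ge0$ and $\int\psi'=\pi$, some polytope $\{R\le s\}$ has error at least $c_0b/(20\pi)$. ∎
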